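\documentclass[aps,pra,twocolumn,amsmath,amssymb,notitlepage]{revtex4-1}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}

\title{Pure cluster Hamiltonians from globally driven power-law Ising interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Ising spins with $1/r^\alpha$ couplings, where only the overall coupling strength and a uniform transverse field can be varied in time. We show that these two controls remove the long-range couplings and produce a pure cluster Hamiltonian. In one dimension with $\alpha>\alpha_c\approx2.185$, the error of the effective Hamiltonian falls exponentially with the number of pulses per cycle, and string order arbitrarily close to one can be prepared in a time independent of system size. The threshold $\alpha_c$ is sharp for rotating-wave schemes. A second, nested drive works for every $\alpha>0$ and in every dimension. In polynomial time, it generates a Floquet Hamiltonian that has exactly the cluster spectrum and reproduces every cluster basis state with inverse-polynomial error. Neither drive uses local addressing or field gradients.
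\end{abstract}

\maketitle

\section{Introduction}

Arrays of ions, atoms, and molecules realize spin models whose parameters can be changed during an experiment. Two features limit what they can simulate. The interactions decay as a power of distance, while most target models have short range. Also, the most convenient controls act on all spins in the same way.

A standard target is the cluster Hamiltonian. Its ground state is a resource for measurement-based quantum computing \cite{raussendorf,doherty} and, in one dimension, has perfect string order \cite{smacchia}. Building on Ref.~\cite{iadecola}, Lee, Joglekar, and Richerme obtained cluster interactions by modulating an Ising coupling sinusoidally \cite{lee}. Their three-body term is at most 2.35 times the residual field, and $1/r^\alpha$ couplings add further unwanted terms. Their simulations of up to 14 spins indicate that these terms matter little for $\alpha=3$ but change the ground state substantially for $\alpha=1$. Their preparation ramp crosses a critical point.

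In this paper, we show that all the unwanted terms can be removed by modulating the uniform field together with the coupling. Define $\alpha_c\approx2.185$ by $\zeta(\alpha_c)=3/2$. For a chain with $\alpha>\alpha_c$, a cycle of $O(p)$ pulses gives the pure cluster Hamiltonian with error $O(e^{-p})$ per spin. We prove, without the rotating-wave approximation, that such cycles bring string order of every length arbitrarily close to one in a time independent of the number of spins $N$. For $\alpha\le\alpha_c$, no fixed waveform approximates the cluster Hamiltonian in the rotating-wave regime.

We then overcome this threshold with a nested drive that works for \emph{every} $\alpha>0$ in \emph{every} dimension. It reproduces all $2^N$ cluster basis states, each with total error $\epsilon$, in a time polynomial in $N/\epsilon$. The degree of the polynomial is large, so this second result is one of principle. The first drive is already accurate with four pulses per cycle.

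Several earlier works address related problems. Potirniche \emph{et al.} reduced the residual field by dimerizing the chain and noted that power-law tails break the protecting symmetry at leading order \cite{potirniche}. Tails can be removed with gradients or spin-selective pulses \cite{ajoy,hayes,lee2,votto,liu}, and composite gates can suppress weak Ising couplings \cite{jones}. Cluster states of nearest-neighbor chains have been designed with site-dependent drives \cite{lomwel}, and modulated interactions have been used to impose kinetic constraints \cite{wu}. With global control, Hu \emph{et al.} proved a controllability theorem for nearest-neighbor chains, without a polynomial time bound, and realized cluster dynamics in a Rydberg array using numerically optimized pulses \cite{hu}. Werner proved polynomial-time universality of a global transverse field when the static local fields and couplings can be programmed \cite{werner}. To our knowledge, no earlier scheme provably removes the tails of a given power-law lattice in constant or polynomial time using only uniform controls.

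\section{General model}\label{sec:general}

The Hamiltonian is ($\hbar=1$)
\begin{gather}
H=J(t)V+g(t)Z,\label{eq:H}\\
V=\sum_{m<n}a_{mn}X_mX_n,\qquad Z=\sum_nZ_n,
\end{gather}
where $a_{mn}=|m-n|^{-\alpha}$ and $a_{nn}=0$. We take $|J|,|g|\le1$ and allow both signs. In our sequences the two controls are never on together, so no pulse needs to be instantaneous. Constants in $O(\cdot)$ may depend on $\alpha$ and the lattice type, but not on $N$.

Let $A_n=\sum_ma_{mn}X_m$ and $\beta(t)=\int_0^tJ\,dt'$. As in Ref.~\cite{lee}, we rotate with the interaction. The Hamiltonian becomes $g(t)Z(\beta(t))$, where $Z(\beta)=\sum_nZ_n(\beta)$ and
\begin{equation}
Z_n(\beta)=e^{i\beta V}Z_ne^{-i\beta V}=Z_ne^{-2i\beta X_nA_n}.\label{eq:Zbeta}
\end{equation}
A field pulse of area $\lambda$, applied while $\beta$ is held fixed, acts exactly as $e^{-i\lambda Z(\beta)}$. Every sequence ends at $\beta=0$, where the two frames agree. We write $\mathcal L_\beta P=i[Z(\beta),P]$.

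Let $V_0$ and $A_n^0$ be the nearest-neighbor parts of $V$ and $A_n$. Our targets are $H_c(\theta)=\sum_nK_n(\theta)$, with
\begin{equation}
K_n(\theta)=e^{i\theta V_0}Z_ne^{-i\theta V_0}=Z_ne^{-2i\theta X_nA_n^0}.\label{eq:K}
\end{equation}
This family, known as a pivot path \cite{pivot}, has commuting terms, a unique ground state, and gap 2. At $\theta=\pi/4$ we omit the argument. There,
\begin{equation}
K_n=Z_n\prod_{m\in\mathcal N(n)}(-iX_nX_m),
\end{equation}
where $\mathcal N(n)$ is the set of neighbors of $n$. So $H_c$ is the cluster Hamiltonian, with $K_n=-X_{n-1}Z_nX_{n+1}$ in a chain.

If $V=V_0$, a single pulse at $\beta=\pi/4$ gives $H_c$. This is the usual construction of the cluster state \cite{raussendorf}. The difficulty comes entirely from the tail, $B_n=A_n-A_n^0$.

\section{One dimension with rapidly decaying interactions}\label{sec:fast}

\subsection{Model}

Consider a ring, with distances measured along it. The eigenvalues of $X_nA_n^0$ are $0,\pm2$, and for $\alpha>1$,
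\begin{equation}
\|B_n\|\le\tau\equiv2[\zeta(\alpha)-1].
\end{equation}
We assume $\tau<1$, which is the same as $\alpha>\alpha_c$. For dipolar interactions, $\tau\approx0.404$.

We pulse the field at the points $\beta_k=\theta+k\pi/2$, with $k$ an integer. The nearest-neighbor phase is the same at all of them:
\begin{equation}
Z_n(\beta_k)=K_n(\theta)\,e^{-2i\beta_kX_nB_n}.\label{eq:samples}
\end{equation}
The last factor is a band-limited function of $\beta$, sampled at $\beta_k$. We want its value at $\beta=0$, which the sampling theorem provides. The inequality $\tau<1$ is the Nyquist condition.

We use the rapidly converging kernel of Helms and Thomas \cite{helms}. Set $\gamma=1-\tau$ and fix an integer $p\ge2$. Let $\chi$ be the indicator of $[-1,1]$ convolved $p$ times with the uniform density on $[-\gamma/p,\gamma/p]$. Then $\chi(x)=1$ for $|x|\le\tau$ and $\chi(x)=0$ for $|x|\ge2-\tau$. With $\sinc x=(\sin x)/x$, its Fourier transform is
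\begin{equation}
f(\beta)=\frac12\int\chi(x)e^{2i\beta x}dx=\sinc(2\beta)\sinc^p\!\Big(\frac{2\gamma\beta}{p}\Big).
\end{equation}
The periodic function $\sum_j\chi(x+2j)e^{2i\theta(x+2j)}$ has the absolutely convergent Fourier series $\sum_kf(\beta_k)e^{-i\pi kx}$, and it equals $e^{2i\theta x}$ for $|x|\le\tau$. Hence $\sum_kf(\beta_k)e^{-2i\beta_kx}=1$ on that interval. Putting $x=X_nB_n$ gives
\begin{equation}
\sum_kf(\beta_k)Z_n(\beta_k)=K_n(\theta).\label{eq:identity}
\end{equation}
This operator identity is exact for every $N$. All couplings beyond nearest neighbors have dropped out.

We keep only the $O(p)$ points with $|\beta_k|\le\beta_*\equiv ep/(2\gamma)$. Since $|\beta f(\beta)|\le\frac12e^{-p}(\beta_*/|\beta|)^p$, comparison with an integral gives
\begin{align}
\eta&\equiv\sum_{|\beta_k|>\beta_*}|\beta_kf(\beta_k)|\nonumber\\
&\le e^{-p}\Big[1+\frac{2\beta_*}{\pi(p-1)}\Big]\le\frac{3e^{-p}}{\gamma}.\label{eq:eta}
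\end{align}
One cycle of the drive and its rotating-wave Hamiltonian are
\begin{align}
U(\theta)&=\prod_{|\beta_k|\le\beta_*}e^{-i\lambda f(\beta_k)Z(\beta_k)},\label{eq:cycle}\\
H'(\theta)&=\sum_{|\beta_k|\le\beta_*}f(\beta_k)Z(\beta_k),
\end{align}
where $0<\lambda\le1$. Visiting the points in order takes time $O(p)$. Because $\beta_*>1$, the term of $H'(\theta)$ that flips spin $n$ differs from $K_n(\theta)$ by at most $\eta$ in operator norm.

\subsection{Cluster phase}

Set $\theta=\pi/4$, fix $0<\epsilon<1$, and take $p\ge\ln[3N/(\gamma\epsilon)]$. Then $\|H'-H_c\|\le\epsilon$. So $H'$ has gap at least $2-2\epsilon$, and its ground state $|\psi'\rangle$ has energy $E'\le-N+\epsilon$. On the orthogonal complement of the cluster state, $H_c-E'\ge1$, while $\|(H_c-E')\psi'\|\le\epsilon$. The fidelity of $|\psi'\rangle$ with the cluster state is therefore at least $1-\epsilon^2$.

For an interval $I=\{i,\dots,j\}$, the string operator is
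\begin{equation}
S_I=\prod_{n\in I}K_n=\pm X_{i-1}Y_iZ_{i+1}\cdots Z_{j-1}Y_jX_{j+1}.
\end{equation}
The fidelity bound gives $|\langle S_I\rangle|\ge1-2\epsilon^2$. The same holds for every other product of the $K_n$, including the sublattice strings used in measurement-based computing \cite{doherty}. Thus $O(\log(N/\epsilon))$ pulses per cycle give nearly perfect string order. One more pulse at $\beta=0$ adds a transverse field of any chosen strength, so the whole cluster--paramagnet phase diagram is accessible.

\subsection{Sharpness of the threshold}\label{sec:sharp}

For arbitrary waveforms $J(t)$ and $g(t)$, Eq.~\eqref{eq:Zbeta} shows that the rotating-wave Hamiltonian has the form $\sum_nZ_n\Phi(X_nA_n)$. Here $\Phi(x)\propto\int g(t)e^{-2i\beta(t)x}dt$ is continuous, and we allow any normalization.

Suppose $\alpha\le\alpha_c$. The two spins at distance $r\ge2$ contribute $0$ or $\pm t_r$ to $X_nB_n$, where $t_r=2r^{-\alpha}$. We claim that these contributions can sum to values approaching $\pm1$ as $N\to\infty$. For $\alpha\le1$, this holds because $t_r\to0$ and $\sum t_r$ diverges. For $1<\alpha\le\alpha_c$, let $\tau_r=\sum_{r'\ge r}t_{r'}$. Then
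\begin{equation}
\frac{\tau_{r+1}}{t_r}\ge\sum_{j\ge1}\Big(\frac{2}{2+j}\Big)^3=8\zeta(3)-9>\frac12 .
\end{equation}
So the translates of $[-\tau_{r+1},\tau_{r+1}]$ by $0,\pm t_r$ cover $[-\tau_r,\tau_r]$. Choosing the contributions one at a time, we converge to any point of $[-\tau_2,\tau_2]$. Since $\tau_2\ge1$, the claim follows.

Thus $X_nA_n$ can approach 1 either as $0+1$ or as $2-1$. Equation~\eqref{eq:K} requires $\Phi=1$ in the first case and $\Phi=-1$ in the second. For every fixed waveform,
\begin{equation}
\liminf_{N\to\infty}\|Z_n\Phi(X_nA_n)-K_n\|\ge\max_\pm|\Phi(1)\pm1|\ge1 .\label{eq:nogo}
\end{equation}
This is no better than leaving the field off. The best attainable error therefore jumps from 0 to 1 at $\alpha_c$.

\subsection{Finite driving frequency}\label{sec:finite}

We return to $\alpha>\alpha_c$ and bound the error of the exact cycle, Eq.~\eqref{eq:cycle}, uniformly in $N$. For $b\ge1$, define
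\begin{align}
D(P)&=\sum_n\sup_{|\beta|\le b}\|[Z_n(\beta),P]\|,\\
D_2(P)&=\sum_n\sup_{|\beta|\le b}D([Z_n(\beta),P]).
\end{align}
They obey the product rules
\begin{align}
D(PP')&\le D(P)\|P'\|+\|P\|D(P'),\\
D_2(PP')&\le D_2(P)\|P'\|+\|P\|D_2(P')\nonumber\\
&\quad+2D(P)D(P').
\end{align}
Call $P$ \emph{tame} if $\|P\|=O(1)$, $D(P)=O(b)$, and $D_2(P)=O(b^2)$ for all $b\ge1$. A product of two tame operators is tame. We need two kinds of examples.

First, let $P$ have bounded norm and act on a set $E$ of bounded size. For $n\notin E$, write $[Z_n(\beta),P]=P_nZ_n(\beta)$ with $P_n=Z_n(\beta)PZ_n(\beta)-P$. Only the couplings between $n$ and $E$ survive in this conjugation. So $P_n$ acts on $E\cup\{n\}$, and
\begin{equation}
\|P_n\|\le4|\beta|\,\|P\|\sum_{m\in E}a_{mn}.
\end{equation}
Since $\sum_na_{mn}<3$, we get $D(P)\le|E|(2+12b)\|P\|$. Also, $\|[Z_n(\beta),Z_m(\beta')]\|=\|[Z_n(\beta-\beta'),Z_m]\|$, so $D(Z_m(\beta'))\le2+24b$ for $|\beta'|\le b$. Now apply the first product rule to $P_nZ_n(\beta)$ for $n\notin E$, and to $Z_n(\beta)P$ and $PZ_n(\beta)$ for $n\in E$. Summing over $n$ gives $D_2(P)=O(b^2)$, so $P$ is tame.

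Second, let $Z_I=\prod_{n\in I}Z_n$ for an interval of any length. Let $A_n^\times$ be the part of $A_n$ from spins $m$ such that exactly one of $m,n$ lies in $I$. Then
\begin{equation}
[Z_n(\beta),Z_I]=Z_n(\beta)\big(1-e^{4i\beta X_nA_n^\times}\big)Z_I .
\end{equation}
At most $2r$ pairs at distance $r$ are split by $I$, so $\sum_n\|A_n^\times\|\le4\zeta(\alpha-1)$. This is finite because $\alpha_c>2$. The middle factor has norm at most $4b\|A_n^\times\|$, which gives $D(Z_I)=O(b)$. Writing the exponential as a product of two-spin factors shows that $D$ of the middle factor is $O(b^2\|A_n^\times\|)$. The product rule then gives $D_2(Z_I)=O(b^2)$. So $Z_I$ is tame, uniformly in its length.

For tame $P$, the operator $U^\dagger PU$ is obtained by applying the norm-preserving maps $\exp[\lambda f(\beta_k)\mathcal L_{\beta_k}]$ in turn. Integrating their equations of motion twice gives
\begin{align}
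&\|U^\dagger PU-P-i\lambda[H',P]\|\nonumber\\
&\qquad\le\lambda^2\sum_{j,k}|f(\beta_j)f(\beta_k)|\,\|\mathcal L_{\beta_j}\mathcal L_{\beta_k}P\|,
\end{align}
where the sum runs over the retained points. This is $O(\lambda^2p^4)$. In addition, Eqs.~\eqref{eq:identity} and \eqref{eq:eta}, with $b=|\beta_k|$ for each omitted point, give $\|[H'-H_c,P]\|=O(\eta)$. Hence
\begin{equation}
U(\theta)^\dagger PU(\theta)=P+i\lambda[H_c(\theta),P]+O(\lambda\xi),\label{eq:onecycle}
\end{equation}
where $\xi=e^{-p}+\lambda p^4$.

The $K_n$ commute, so a local observable keeps bounded support as it evolves under $H_c$. We can therefore add the errors from successive cycles. After $M$ cycles, every local observable follows the evolution $e^{-iM\lambda H_c}$ with error $O(M\lambda\xi)$, for every initial state and every $N$.

\subsection{Adiabatic preparation}\label{sec:prep}

Since we can synthesize the whole path $H_c(\theta)$, we do not need to cross a critical point. (The path breaks the symmetries that protect the phase.) Start in $|{\downarrow\downarrow\cdots}\rangle$ and apply $U(\theta_j)$ for $j=0,\dots,M-1$, where $\theta_j=j\delta$ and $\delta=\pi/(4M)$. For a small ramp rate $v$, choose
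\begin{equation}
p=\lceil3\ln(1/v)\rceil,\quad M=\lceil p^4/v^4\rceil,\quad\lambda=\delta/v .
\end{equation}
Then $\xi=O(v^3)$ and $M\lambda=\pi/(4v)$.

We first bound the density of excitations. The operator $Q(\theta)=H_c(\theta)+vV_0$ is a sum of $O(N)$ tame terms. By Eq.~\eqref{eq:onecycle},
\begin{align}
U(\theta)^\dagger Q(\theta+\delta)U(\theta)&=Q(\theta)+i\delta[V_0,H_c(\theta)]\nonumber\\
&\quad+i\lambda v[H_c(\theta),V_0]+O(N\lambda\xi).
\end{align}
The two commutators cancel. Initially $\langle Q\rangle=-N$, so after any number $j$ of cycles, $\langle Q(\theta_j)\rangle=-N+O(Nv^2)$.

Let $\rho=[1+\langle K_n(\theta_j)\rangle]/2$, which is independent of $n$ by translation invariance. If a Hermitian unitary $P$ anticommutes with some $K_n(\theta_j)$, then $\langle P\rangle^2+\langle K_n(\theta_j)\rangle^2\le1$, so
\begin{equation}
|\langle P\rangle|\le2\sqrt\rho .\label{eq:anti}
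\end{equation}
This applies to each bond of $V_0$. Thus $2\rho\le2v\sqrt\rho+O(v^2)$, which gives $\rho=O(v^2)$ throughout the ramp.

Next, consider $S_I(\theta)=\prod_{n\in I}K_n(\theta)=Z_Ie^{-2i\theta V_\partial}$, where $V_\partial$ is the sum of the two bonds $X_mX_n$ that leave $I$. This operator is tame and commutes with $H_c(\theta)$, so
\begin{align}
&U(\theta)^\dagger S_I(\theta+\delta)U(\theta)\nonumber\\
&\qquad=S_I(\theta)-2i\delta S_I(\theta)V_\partial+O(\lambda\xi).
\end{align}
For either bond, $iS_I(\theta)X_mX_n$ is a Hermitian unitary that anticommutes with $K_n(\theta)$. By Eq.~\eqref{eq:anti}, one cycle changes the expectation of the string by $O(\delta v+\lambda\xi)$. Its magnitude starts at one, so at the end of the ramp,
\begin{equation}
|\langle S_I\rangle|\ge1-O(v)\quad\text{for all $I$ and all $N$.}\label{eq:stringfinal}
\end{equation}
The total time is $O(Mp)=O(v^{-4}\ln^5(1/v))$, independent of $N$. This result refers to the exact evolution under Eq.~\eqref{eq:H}, so it includes the tails, heating, and nonadiabatic transitions.

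\section{Arbitrary power-law interactions}\label{sec:any}

\subsection{Model}

We now allow any $\alpha>0$ and any dimension $d$. The spins occupy $\{1,\dots,L\}^d$, with open boundaries and $N=L^d$. In view of Eq.~\eqref{eq:nogo}, we must go beyond first order in the field. The idea is that when a spin is flipped twice at the same $\beta$, its surroundings drop out of the accumulated phase. Only its coupling to a spin that was flipped in between remains. We select the value of that coupling with a Fourier filter, and we let the surroundings dephase all other processes.

Call a state \emph{flat} if all its amplitudes in the $X$ basis have modulus $2^{-N/2}$. Every $Z$-basis state is flat, and so is every joint eigenstate of the $K_n$. We will prove the following.

\emph{Fix $\alpha>0$, $d\ge1$, and $q>0$. For all sufficiently large $L$ and all $N^{-q}\le\epsilon<1$, Eq.~\eqref{eq:H} generates a unitary $W$ such that, up to one overall phase,}
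\begin{equation}
\|(W-e^{i\pi V_0/4})\psi\|\le\epsilon\quad\text{for every flat }\psi .\label{eq:main}
\end{equation}
\emph{The sequence has $O(N^9/\epsilon^2)$ pulses and total duration $O(L^{\alpha+1}N^{17}/\epsilon^4)$.}

Let $\beta,\beta'$ be independent and uniform on $[-T,T]$, and define
\begin{equation}
G=\frac14\,\mathbb E\Big[\sin(4\beta)\,e^{i\beta'V}\big(\mathcal L_0\mathcal L_\beta^2Z\big)e^{-i\beta'V}\Big].\label{eq:G}
\end{equation}
We first bound the dephasing, then show that $G$ acts like $V_0$ on flat states, and finally turn $G$ into pulses.

\subsection{Dephasing}

Let $c_j=a_{lj}+a_{mj}$ for any two sites $l,m$, possibly equal, or $c_j=a_{lj}-a_{mj}$ with $l\ne m$. Let $E$ be a set of at most three sites that contains $l$ and $m$. For random independent signs $s_j$, consider
\begin{equation}
\mathbb E_\beta\exp\Big[i\beta\Big(\omega+2\sum_{j\notin E}c_js_j\Big)\Big].\label{eq:phase}
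\end{equation}
Let $\kappa$ be the supremum, over $c$, $E$, and real $\omega$, of its root-mean-square modulus. The difference of two copies of $\beta$ has density at most $1/(2T)$. Squaring and averaging over $s$ therefore gives
\begin{equation}
\kappa^2\le\max_{c,E}\frac1T\int_0^{2T}\prod_{j\notin E}|\cos(2uc_j)|\,du .\label{eq:kappa}
\end{equation}
This is the standard Fourier approach to anticoncentration \cite{halasz}. We need to exclude revivals of the product at all polynomially long times. We claim that for each fixed $\nu>\alpha+1$, there is a $C_0>0$ such that, for large $L$,
\begin{equation}
\prod_{j\notin E}|\cos(2uc_j)|\le e^{-C_0N},\quad L^{\alpha+1}\le u\le L^\nu .\label{eq:norevival}
\end{equation}
The proof uses finite differences, in the manner of Weyl and van der Corput.

Set $x_l=l/L$ and $x_m=m/L$. According to the sign in $c_j$, let $F$ be one of
\begin{align}
F_+(x)&=|x-x_l|^{-\alpha}+|x-x_m|^{-\alpha},\\
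F_-(x)&=\frac{|x-x_l|^{-\alpha}-|x-x_m|^{-\alpha}}{|x_l-x_m|}.
\end{align}
Then $2uc_j/\pi=yF(j/L)$ with $1/2\le y\le\sqrt d\,L^\nu$. Fix an integer $k>\nu$, and let $\partial$ be the derivative along the first axis. We first show that there are positive constants $r_0,C_1,C_2$, independent of $x_l$ and $x_m$, such that each $F$ is smooth and satisfies
\begin{equation}
C_1\le|\partial^kF|\le C_2\label{eq:deriv}
\end{equation}
on some ball of radius $2r_0$ inside $(0,1)^d$.

Let $x_l,x_m$ range over $[0,1]^d$, and add the limits of $F_-$ as $x_m\to x_l$. These limits are the dipoles $\alpha\,\hat e\cdot(x-x_l)/|x-x_l|^{\alpha+2}$, with $\hat e$ a unit vector. The parameter space is now compact, and away from the singular points, $F$ and its derivatives depend continuously on the parameters. Every $F$ is unbounded near $x_l$ and decays at infinity. It follows that $\partial^kF$ cannot vanish throughout the open cube. For $d=1$, that would make $F$ a polynomial on an interval ending at $x_l$. For $d\ge2$, analyticity would make $F$ a polynomial, and hence zero, on every line along the first axis that misses the singular points. So each $F$ has a closed ball, free of singular points, on which $\partial^kF\ne0$. The same ball works for nearby parameters, and a finite subcover gives Eq.~\eqref{eq:deriv}.

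Enlarge $C_2$ so that $kC_2^{-1/k}\le r_0$, and set
\begin{equation}
h=\lfloor L(2C_2y)^{-1/k}\rfloor .
\end{equation}
Then $kh/L\le r_0$, and $h\ge1$ for large $L$ because $k>\nu$. Take a site $j$ with $j/L$ within $r_0$ of the center of the ball. By the mean-value theorem, the $k$th difference of $yF(j/L)$ with step $h$ along the first axis equals $y(h/L)^k\partial^kF$ at a point of the ball. Its magnitude lies between $C_1/(2^{k+1}C_2)$ and $1/2$. This difference is a combination of $k+1$ values of $yF$, with integer coefficients whose magnitudes sum to $2^k$. So at least one of those values is at distance at least $C_1/(2^{2k+1}C_2)$ from the integers.

A fixed fraction of all sites can serve as $j$, and each site occurs in at most $k+1$ of the differences. Hence a fixed fraction of the factors $|\cos[\pi yF(j/L)]|$ are bounded away from one. This proves Eq.~\eqref{eq:norevival}. For $2T\le L^\nu$, Eq.~\eqref{eq:kappa} becomes
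\begin{equation}
\kappa^2\le L^{\alpha+1}/T+2e^{-C_0N}.\label{eq:kappa2}
\end{equation}

\subsection{Effective interaction}

Any operator has a unique expansion $R=\sum_EZ_E\,r_E(X)$, where $Z_E=\prod_{n\in E}Z_n$ and $r_E(X)$ is diagonal in the $X$ basis. Let $\|R\|_{\rm f}$ be the sum over $E$ of the root-mean-square modulus of $r_E$. Three properties follow directly. For flat $\psi$, $\|R\psi\|\le\|R\|_{\rm f}$. Conjugation by $e^{i\beta'V}$ preserves $\|R\|_{\rm f}$, since it multiplies each $r_E$ by phases. Multiplication by $Z_n$ on either side also preserves it, so $\|\mathcal L_0R\|_{\rm f}\le2N\|R\|_{\rm f}$.

We expand
\begin{equation}
\mathcal L_\beta^2Z=-\sum_{l,m,n}[Z_l(\beta),[Z_m(\beta),Z_n]].\label{eq:triple}
\end{equation}
A term with $l=m$ contributes $2Z_m(\beta)Z_nZ_m(\beta)-2Z_n$. If $m\ne n$, Eq.~\eqref{eq:Zbeta} gives
\begin{align}
Z_m(\beta)Z_nZ_m(\beta)&=e^{4i\beta a_{mn}X_mX_n}Z_n\nonumber\\
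&=\cos(4\beta a_{mn})Z_n\nonumber\\
&\quad+\sin(4\beta a_{mn})X_mY_n .
\end{align}
All other spins have canceled. We have $\mathcal L_0Z_n=0$ and $\mathcal L_0(X_mY_n+Y_mX_n)=4(X_mX_n-Y_mY_n)$. So the terms with $l=m\ne n$ contribute
\begin{equation}
\sum_{m<n}w(a_{mn})\Big(X_mX_n-\mathbb E\,e^{i\beta'V}Y_mY_ne^{-i\beta'V}\Big)\label{eq:signal}
\end{equation}
to $G$, where
\begin{align}
w(a)&=\mathbb E[2\sin(4\beta)\sin(4\beta a)]\nonumber\\
&=\sinc[4T(1-a)]-\sinc[4T(1+a)].
\end{align}
For nearest neighbors, $w=1+O(1/T)$. All other pairs have $a\le2^{-\alpha/2}$, so $w=O(1/T)$. The $X_mX_n$ terms therefore sum to $V_0$, up to $O(N^2/T)$.

Everything else dephases. Let $s_j$ be the eigenvalue of $X_j$. The conjugated $Y_mY_n$ flips two spins and carries the phase $-2\beta'\sum_{j\ne m,n}(s_ma_{mj}+s_na_{nj})s_j$. For fixed $s_m,s_n$, its average has the form of Eq.~\eqref{eq:phase}. These terms contribute $O(N^2\kappa)$ in $\|\cdot\|_{\rm f}$.

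A term of Eq.~\eqref{eq:triple} with $l\ne m$ is a signed sum of four products, each containing $Z_l(\beta)$, $Z_m(\beta)$, and $Z_n$ once. Each product flips a fixed set of spins. For fixed $s_l,s_m,s_n$, its phase is $\beta$ times
\begin{equation}
\omega+2\sum_{j\ne l,m,n}(\pm a_{lj}\pm a_{mj})s_j ,
\end{equation}
where $\omega$ and the signs do not depend on the other spins. The factor $\sin4\beta$ only shifts $\omega$ by $\pm4$. So after averaging over $\beta$, each product has $\|\cdot\|_{\rm f}\le\kappa$. Finally, $l=m=n$ gives $2Z_n(2\beta)-2Z_n$. The first piece is covered by $c_j=2a_{nj}$, and $\mathcal L_0$ removes the second.

There are $O(N^3)$ such terms, and $\mathcal L_0$ costs a factor $2N$. Altogether,
\begin{equation}
\|G-V_0\|_{\rm f}=O(N^4\kappa+N^2/T).
\end{equation}
Choose $T=CL^{\alpha+1}N^8/\epsilon^2$ with a large constant $C$, and $\nu=\alpha+2+d(8+2q)$. By Eq.~\eqref{eq:kappa2}, $\|G-V_0\|_{\rm f}\le\epsilon/2$ for large $L$. Evolution under $V_0$ preserves flatness, so for flat $\psi$,
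\begin{align}
&\|(e^{i\pi G/4}-e^{i\pi V_0/4})\psi\|\nonumber\\
&\qquad\le\int_0^{\pi/4}\|(G-V_0)e^{i\theta V_0}\psi\|\,d\theta\le\frac\epsilon2 .\label{eq:duhamel}
\end{align}

\subsection{Pulse sequence}

For any operator $P$, the function $P(\phi)=e^{i\phi Z(\beta)/2}Pe^{-i\phi Z(\beta)/2}$ is a trigonometric polynomial of degree at most $N$. The Riesz interpolation formula \cite{riesz}, known in quantum computing as a parameter-shift rule \cite{wierichs}, gives its derivative exactly:
\begin{equation}
\mathcal L_\beta P=2\frac{dP}{d\phi}\Big|_{0}=\sum_{r=1}^{2N}\frac{(-1)^{r+1}P(\phi_r)}{2N\sin^2(\phi_r/2)},
\end{equation}
where $\phi_r=(2r-1)\pi/(2N)$. The magnitudes of the coefficients sum to $2N$.

We use this three times in Eq.~\eqref{eq:G} and replace the averages by Riemann sums, fine enough that the norm error is at most $\epsilon/4$. The result is a finite sum $\tilde G=\sum_\ell\mu_\ell U_\ell ZU_\ell^\dagger$, with real $\mu_\ell$ and $\sum_\ell|\mu_\ell|\le2N^3$. Each $U_\ell$ has the form $e^{i\beta'V}e^{i\phi Z/2}e^{i\phi'Z(\beta)/2}$. Evolution under a single term is $U_\ell e^{-i\lambda Z}U_\ell^\dagger$, which Eq.~\eqref{eq:H} generates exactly with $O(1)$ pulses in time $O(T)$.

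To combine the terms we use Campbell's random product formula \cite{campbell}, whose cost does not depend on their number. We need the following theorem of Chen \emph{et al.} \cite{chen}. Let $\sum_\ell h_\ell$ act on $N$ qubits, with $\Lambda=\sum_\ell\|h_\ell\|$. Multiply $M$ independent factors $\exp[it\Lambda h_\ell/(M\|h_\ell\|)]$, each drawn with probability $\|h_\ell\|/\Lambda$. With probability at least $1-\delta_0$, the product is within diamond distance $\epsilon$ of $\exp(it\sum_\ell h_\ell)$, provided $M$ exceeds a constant times $[N+\ln(1/\delta_0)]\Lambda^2t^2/\epsilon^2$.

For unitaries, the diamond distance is equivalent to the norm distance up to an overall phase. Here $t=\pi/4$ and $\Lambda\le2N^4$. So with $M=O(N^9/\epsilon^2)$, a sampled sequence $W$ is within $\epsilon/4$ of $e^{i\pi\tilde G/4}$, except with probability $e^{-N}$. Its duration is $O(MT)$. Together with Eq.~\eqref{eq:duhamel}, this proves Eq.~\eqref{eq:main}.

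\subsection{Eigenstates of the Floquet Hamiltonian}

Running the sequence backward with opposite signs gives $W^\dagger$. The cycle $We^{-i\lambda Z}W^\dagger$ equals $e^{-i\lambda H_F}$, where $H_F=WZW^\dagger$. Thus $H_F$ has exactly the spectrum of $H_c$. Its eigenstates are $W|\sigma\rangle$, with $|\sigma\rangle$ in the $Z$ basis. By Eq.~\eqref{eq:main}, each of these $2^N$ states is within $\epsilon$ of the corresponding cluster basis state $e^{i\pi V_0/4}|\sigma\rangle$.

In particular, $W|{\downarrow\downarrow\cdots}\rangle$ is the cluster state with many-body fidelity at least $1-\epsilon^2$, and every string operator has magnitude at least $1-2\epsilon^2$ in it. This includes the chain with $\alpha=1$, for which the sinusoidal drive of Ref.~\cite{lee} does not reproduce the nearest-neighbor ground state.

\section{Higher dimension}

Section~\ref{sec:any} already applies in any dimension. The faster drive of Sec.~\ref{sec:fast} extends to any lattice on which every spin has $z$ neighbors and $\tau=\max_n\|B_n\|<1$. The eigenvalues of $X_nA_n^0$ then have the parity of $z$, so Eq.~\eqref{eq:samples} gains a factor $(-1)^{kz}$. We absorb it into the pulse areas. Equations~\eqref{eq:identity} and \eqref{eq:eta} and the ground-state bound are otherwise unchanged. The bounds on local observables and on the mean excitation density also carry over, with constants that depend on $z$.

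For van der Waals interactions ($\alpha=6$), the standard lattice sums give $\tau\approx0.659$ on the square lattice and $\tau\approx0.376$ on the triangular lattice. We therefore obtain pure five- and seven-body cluster Hamiltonians. The sinusoidal drive always mixes these with other many-body terms \cite{lee}. On the square lattice, an extra pulse at $\beta=0$ gives the transverse-field cluster model studied in Ref.~\cite{doherty}. Dipolar interactions on these lattices have $\tau>1$, and the square lattice is then covered by Sec.~\ref{sec:any}.

\section{Experimental implementation}

\subsection{Possible setups}

Both drives need an Ising interaction that can be switched off and reversed. Ways to control its strength and sign with trapped ions and Rydberg atoms are discussed in Refs.~\cite{lee,potirniche}.

Equation~\eqref{eq:identity} uses nothing about the tail except $\|B_n\|\le\tau<1$. Static errors in the nearest-neighbor couplings can be included in $B_n$, and they are then removed as well, even if their values are unknown. The identity also holds for an open chain with the edge fields $X_1+X_N$ of Ref.~\cite{lee} included in $V$ and $V_0$, since $X_nA_n^0$ is then even at the ends.

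\subsection{Experimental numbers}

For a short cycle, the weights can be chosen by hand. Take a chain with $\alpha=3$ and $\theta=\pi/4$. Use weight $0.581$ at $\beta=\pm\pi/4$ and weight $-0.08525$ at $\beta=\pm3\pi/4$. By Eq.~\eqref{eq:samples}, each $K_n$ is multiplied by
\begin{equation}
1.162\cos\frac{\pi x}{2}-0.1705\cos\frac{3\pi x}{2}=1.6735\,y-0.682\,y^3,
\end{equation}
where $x=X_nB_n$ and $y=\cos(\pi x/2)$ lies in $[0.805,1]$. This cubic is concave. It exceeds $0.991$ at both endpoints, and its maximum is below $1.010$.

So with four pulses, each term of the rotating-wave Hamiltonian is within $1\%$ of $K_n$, for any $N$. With only the two pulses at $\pm\pi/4$, the corresponding bound is $11\%$. With the sinusoidal drive, the residual field alone is at least $1/2.35\approx43\%$ of the three-body term, even without tails. During one cycle, $\beta$ travels a total distance $3\pi$. For the value $J=2\pi\times1$~kHz used in Ref.~\cite{lee}, this takes $1.5$~ms plus the duration of the field pulses. Finite-frequency corrections come on top of the $1\%$ and are controlled by $\lambda$, as in Sec.~\ref{sec:finite}.

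\section{Conclusion}

Two uniform controls are enough to turn any power-law Ising interaction on a hypercubic lattice into a cluster Hamiltonian. When the summed tail is weaker than one bond, the effective Hamiltonian converges exponentially, and a chain acquires nearly perfect string order in constant time. For arbitrary tails, polynomial time suffices.

Two questions remain open for $\tau\ge1$. One is whether a fixed local error can be reached in a time independent of $N$; we have not optimized the exponents in Sec.~\ref{sec:any}. The other is whether Eq.~\eqref{eq:main} can be extended from flat states to all states at polynomial cost. That would require a way to handle the rare spin configurations that do not dephase.

\end{document}
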